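# An Exactly Solvable Hopping Model of Multifractal Gait Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a model of gait rhythm in which an excitation hops among irregularly spaced neural centers. The correlation exponent, the volatility exponent and the scaling of all positive and negative moments are obtained rigorously for a single long record. They depend only on the hopping range $\rho$, measured relative to the spacing. As $\rho$ grows from 0 to 1, both exponents fall from 1 to 3/4, and the large-scale multifractal spectrum narrows, with width $1/(2+4\rho)$. For $\rho>1$ the largest scales are monofractal. With regular spacing, as in the original hopping model, the series is asymptotically monofractal with exponent 3/4 at every hopping range.

---

Physiological rhythms fluctuate on many time scales. Some need a whole spectrum of scaling exponents, while for others one exponent suffices [1]. The inter-stride intervals (ISI) of human walking are a useful test case, because their scaling changes as children grow [2].

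Ashkenazy *et al.* [3] modeled this change by a random walk on a chain of neural centers. In their simulations, a longer hopping range $C$ lowered the correlation and volatility exponents and narrowed the multifractal spectrum. Their chain was later coupled to a nonlinear oscillator to describe paced walking [4], and control-based and statistical models have followed [5]. To our knowledge, the multifractality of hopping models has been studied only numerically.

Typical fluctuations are better understood. A diffusive walk that sums random values attached to its sites has exponent 3/4 [6]. Broadly distributed barriers make the walk subdiffusive [7], and such barriers arise in one-dimensional variable-range hopping [8]. Franke and Saigo [9] proved a limit theorem for a nearest-neighbor walk with barriers and independent site values, and the exponent $H$ below is theirs. These results do not determine the rare windows responsible for multifractality. (Rare weak links are known to cause multiscaling in elastic lines [10].)

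Here we determine those windows exactly. We show that the three trends reported in [3] disappear asymptotically on a regular chain, and become exact scaling laws on a chain with vacancies. Removing centers was suggested in [3] as a model of disease. We make three assumptions.

- **Assumption (i)** describes the chain. Each site of a one-dimensional lattice is vacant with probability $p<1$ and otherwise holds a center. We number the centers by $i\in\mathbb Z$, so that the gaps $d_i$ between them are independent, with $\Pr(d_i>k)=p^k$. The centers carry a centered Gaussian field, independent of the gaps, with $\mathbb E f_if_j=\sigma^2e^{-|i-j|/\delta_0}$.

- **Assumption (ii)** describes the hopping. The active center $S_t$ starts at 0. At each stride it attempts a jump of $z$ lattice sites with probability proportional to $e^{-|z|/C}$, and stays put if the target is vacant. For $p=0$ we allow any symmetric jump law with exponentially bounded tails and positive weight on $\pm1$. This includes the Gaussian jumps of [3].

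- **Assumption (iii)** describes the output. The ISI is $y_t=\bar y+f_{S_t}+A\eta_t$, where $A>0$ and $\eta$ is independent standard Gaussian white noise. This is the output rule of [3], linearized in the small fluctuations.

We use multifractal detrended fluctuation analysis of any fixed order $m\ge1$ [11]. A record of $N$ strides is cut into windows $W$ of length $n$. In each, $F_W$ is the rms distance of the *profile* $\sum_{t'\le t}y_{t'}$ from the best polynomial of degree $m$. The average of $F_W^q$ over windows is $F_q(n)^q$. The same construction for the magnitudes $|y_{t+1}-y_t|$ gives $F_q^{\rm mag}(n)$.

Put $\rho=C\ln(1/p)$, with $\rho=\infty$ for $p=0$, and

$$\kappa=\max(1,1/\rho),\qquad \nu=\frac1{1+\kappa},\qquad H=1-\frac\nu2,\qquad F_+(L)=\frac n{\sqrt L},\qquad F_-(L)=\sqrt{nL^\kappa}.$$

For $p>0$ put also

$$w(L)=L^2(L/n)^{2\rho},\qquad L_*=\max\{1,\ (n^{2\rho}/N^\nu)^{1/(1+2\rho)}\}.$$

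Note that $F_\pm(n^\nu)=n^H$ and $w(n^\nu)\le1$. We write $X\doteq Y$ if $\ln(X/Y)/\ln N\to0$ in probability.

**Theorem.** *Fix the model parameters and $0<s<1$. Let $n=\lfloor N^s\rfloor$ and $N\to\infty$.*

*(a) $F_2(n)\doteq F_2^{\rm mag}(n)\doteq n^H$.*

*(b) If $p>0$ and $s(2\rho-1)<1$, then for every real $q\ne0$*

$$F_q(n)^q\doteq n^{qH}+w(L_*)\left[F_+(L_*)^q+F_-(L_*)^q\right].\tag{1}$$

*Moreover, let $L$ be a power of $N$ with exponent strictly between those of $L_*$ and $n^\nu$. The fraction of windows with $F_W\ge F_+(L)$ is $\doteq w(L)$, and so is the fraction with $F_W\le F_-(L)$.*

*(c) In all other cases, including $p=0$, $F_q(n)\doteq n^{3/4}$ for every $q\ne0$.*

By (a), the correlation and volatility exponents both equal $(2+\rho)/(2+2\rho)$ for $\rho\le1$, and 3/4 beyond.

For the multifractal spectrum, take $\rho\le1$ and $n\ge N^{1/(2+2\rho)}$. Then $L_*=N^\nu(n/N)^{2\rho/(1+2\rho)}$, and (1) becomes $\sum_WF_W^q\doteq N^{qH}(n/N)^{\tau(q)}$, with

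$$\tau(q)=\min\{qH-1,\ qh_{\min}-D_*,\ qh_{\max}-D_*\},\tag{2}$$

$$D_*=\frac1{1+2\rho},\qquad h_{\min}=\frac{1+D_*}2,\qquad h_{\max}=\frac12+D_*.$$

The Legendre transform $D(h)$ is a tent, with apex $D(H)=1$ and height $D_*$ at both ends. By (b), it also gives the actual number of windows with each exponent. Its width is

$$h_{\max}-h_{\min}=\frac1{2+4\rho}.\tag{3}$$

On shorter scales $L_*=1$, and (1) gives the convex moment exponent $\max\{qH,\,q-2\rho,\,q/2-2\rho\}$. For $\rho>1$, the record is monofractal on the scales $n\ge N^{1/(2\rho-1)}$.

The mechanism is trapping between two large gaps. A fraction $w(L)$ of the windows meets a trap of $L$ centers, and $L_*$ is the size of the smallest trap reached. A stay inside the trap produces an unusually steady rhythm, with fluctuation $F_-$. An escape shifts the mean ISI abruptly and produces $F_+$. We now prove this in five steps.

Throughout, $c$ and $c'$ are positive constants, $\ell=\lceil\ln^2N\rceil$, and $\lesssim$, $\gtrsim$ and $\tilde O$ hide powers of $\ln N$. An event holds with high probability (w.h.p.) if its probability tends to 1. It holds with overwhelming probability (w.o.p.) if it fails with probability $O(N^{-k})$ for every $k$. We fix a small $\epsilon>0$, which is sent to zero at the end, and omit integer rounding.

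The transition matrix $P$ between centers is symmetric. Give the link $(k,k+1)$ the resistance $r_k=e^{d_k/C}$. For $p>0$ we have $\Pr(r_k\ge x)\asymp x^{-\rho}$ when $x\ge1$. Since all gaps are at least 1,

$$P_{k,k+1}\ge c/r_k,\qquad P_{ij}\le c'e^{-c(j-i)}/r_k\quad(i\le k<j).$$

For an interval $I$ of centers, let $R(I)$ and $V_I(u)$ be the sums of $r_k$ and of $|u_{k+1}-u_k|$ over its internal links. Let $\mathcal E_I(u)=\sum_{i\in I}\sum_jP_{ij}|u_i-u_j|^2$. Cauchy–Schwarz gives

$$\mathcal E(u):=\langle u,(1-P)u\rangle\asymp\sum_k\frac{|u_{k+1}-u_k|^2}{r_k},\qquad V_I(u)^2\le c'R(I)\,\mathcal E_I(u).\tag{4}$$

In particular, the walk is recurrent. W.o.p. no jump exceeds $\ell$, so only centers in $[-2N^2,2N^2]$ matter.

**Step (i)** collects properties of the chain. We treat both series together through a function $g$. For the ISI series, $g=f$. For the magnitude series,

$$g_i=\sum_{|j-i|\le\ell}P_{ij}\,\psi(f_j-f_i)-\text{const},\qquad \psi(x)=\mathbb E|x+\sqrt2A\eta|-\mathbb E|\sqrt2A\eta|,$$

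with the constant chosen so that $\mathbb Eg_i=0$. The function $\psi$ is even and 1-Lipschitz, with $\psi(0)=0$ and $\psi''>0$. W.o.p. the following hold for all intervals $I\subset[-2N^2,2N^2]$.

- (P1) $R(I)\gtrsim|I|^\kappa$ if $|I|\ge2$.
- (P2) If $1\le b\le N^2$ and $|I|\le2b^{1/\kappa}$, the resistances below $b$ in $I$ sum to $\tilde O(b)$.
- (P3) $|\sum_Ig_i|\lesssim\sqrt{|I|}$.
- (P4) If $|I|\ge N^\epsilon$, then $I$ supports a real function $\phi$ of total variation $O(1)$ with $\sum\phi_i=0$, $\mathcal E(\phi)\lesssim|I|^{-\kappa}$ and $|\langle\phi,g\rangle|\gtrsim\sqrt{|I|}$.

By a union bound, it suffices to treat one interval and dyadic $b$. Property (P1) is trivial for $\rho\ge1$ or $|I|\le\ell$. Otherwise some resistance exceeds $(|I|/\ell)^\kappa$, except with probability $e^{-c\ell}$. Property (P2) is the Chernoff bound, since $|I|\,\mathbb E[r;\,r<b]\lesssim b$.

For (P3), condition on the gaps. The sum is an $O(\sqrt{|I|})$-Lipschitz function of $f$, whose covariance operator is bounded, so Gaussian concentration applies. Its conditional mean is a centered sum of bounded, $O(\ell)$-dependent functions of the gaps, so Hoeffding's inequality applies.

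For (P4), define a *bump* on three consecutive stretches of $M$ links. It rises from 0 to 1 on the first, equals 1 on the second (the plateau), and returns to 0 on the third. On each slope its increments are proportional to $r_k$. By (4) and (P1), it has $\mathcal E\lesssim M^{-\kappa}$. Split $I$ into $\ell$ equal parts and place two disjoint bumps with $M=|I|/(7\ell)$ in each. In each part, let $\phi$ be the first bump minus the multiple of the second that makes $\sum\phi_i=0$. It remains to show that one of these $\ell$ candidates has a large $|\langle\phi,g\rangle|$.

The spectral density of $f$ is bounded below. We may therefore write $f=f'+\sigma_0\xi$, where $\xi$ is standard white noise independent of $f'$. On the plateau of each first bump, select centers $z$ spaced $3\ell$ apart and at least $3\ell$ from its ends. Condition on everything except the selected $\xi_z$. The $\ell$ numbers $\langle\phi,g\rangle$ become independent, and each is a constant plus a sum of independent terms

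$$X_z=\sigma_0\xi_z\quad\text{(ISI)},\qquad X_z=2\sum_{0<|j-z|\le\ell}P_{zj}\,\psi(f'_z+\sigma_0\xi_z-f_j)\quad\text{(magnitudes)}.$$

By binomial and chi-square tail bounds, w.o.p. a fixed fraction of the selected centers in each part has $d_z=1$ and $|f'_z-f_{z+1}|\le c'$. For these, the second expression has second derivative at least $c$ on $|\xi_z|\le1$. For either series, such an $X_z$ therefore gives probability at most $1-c$ to every interval of length $c$.

The Kolmogorov–Rogozin inequality [12] states that a sum of $k$ independent variables with this property gives probability $O(x/\sqrt k)$ to any interval of length $x\ge c$. Here $k\gtrsim|I|$. Each candidate thus succeeds with probability at least 1/2, and all fail with probability at most $2^{-\ell}$. This proves (P4).

We record two consequences. A given interval of $M\le N^\nu$ centers w.h.p. has no resistance above $N^{\epsilon/2}M^\kappa$, so by (P2)

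$$R\lesssim N^{\epsilon/2}M^\kappa\quad\text{w.h.p.}\tag{5}$$

Also, (P3) and summation by parts give, for any function $v$,

$$\Big|\sum_Ig_iv_i\Big|\lesssim\sqrt{|I|}\,\big(\max_I|v|+V_I(v)\big).\tag{6}$$

**Step (ii)** passes to continuous time. From the start of a window, let $\tilde S$ follow the steps of $S$ with independent exponential holding times of mean 1. Its generator is $P-1$. Put $Z(t)=\int_0^tg(\tilde S_{t'})\,dt'$. W.o.p., in all windows and for all $t\le n$, the process has made $t+\tilde O(\sqrt n)$ steps by time $t$, and

$$\text{profile}(t)=\text{linear function}+Z(t)+\tilde O(\sqrt n).\tag{7}$$

Indeed, $|g|\lesssim1$, so the holding times contribute $\tilde O(\sqrt n)$, as does the sum of the $\eta_t$. For the magnitudes, we first replace $|y_{t+1}-y_t|$ by its mean over $\eta$. The errors are conditionally centered, sub-Gaussian and 1-dependent. We then average over the next jump. These errors are martingale differences of size $\tilde O(1)$. Both sums of errors are $\tilde O(\sqrt n)$.

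**Step (iii)** bounds $F_W$ away from traps. Put $n_0=nN^{-3\epsilon}$ and take an integer $1\le L\le n_0^\nu$. Call a link *weak* if $r_k\ge n_0/L$, and cut the chain at all weak links. The pieces with at most $L$ centers are the *traps*, and $B_L$ is their union. We claim that w.o.p. every window in which the walk avoids $B_L$ satisfies

$$N^{-O(\epsilon)}F_-(L)\le F_W\lesssim F_+(L).\tag{8}$$

For the magnitude series, the lower bound is claimed only when $L\ge N^{5\epsilon}$.

Fix a chain satisfying (P1)–(P4). Divide the pieces that are not traps into blocks of $L$ to $2L$ centers. Let $J$ be the union of the blocks meeting $[-N^2,N^2]$, and let $\zeta$ be the exit time of $\tilde S$ from $J$. In a window avoiding $B_L$, w.o.p. $\zeta\ge n-\tilde O(\sqrt n)$.

Since $n_0/L\ge L^\kappa$, (P2) gives $R(I)\lesssim n_0/L$ for every block. Apply (6) to $v=|u|^2$, using

$$V_I(|u|^2)\le2V_I(u)\max_I|u|,\qquad \max_I|u|\le\|u\|_I/\sqrt L+V_I(u),$$

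where $\|\cdot\|_I$ is the Euclidean norm on $I$. Summing over blocks and using (4), we get, for $u$ supported in $J$,

$$|\langle u,gu\rangle|\lesssim L^{-1/2}\big(\|u\|^2+n_0\mathcal E(u)\big).\tag{9}$$

For the upper bound, take $\theta=\pm\sqrt L/(n\ln^{c'}N)$ with $c'$ large. By (9), the top eigenvalue of $P-1+\theta g$ restricted to $J$ is at most $1/n$. The Feynman–Kac formula gives $\mathbb E_j[e^{\theta Z(t)};\zeta>t]\le e\sqrt{|J|}$ for $t\le n$ and every starting center $j$. Markov's inequality and (7) yield $F_W\lesssim n/\sqrt L$.

For the lower bound we borrow a tool from the theory of mixing by shear flows. Wei's theorem [13] states that if a matrix $\mathcal H$ satisfies $\mathrm{Re}\langle u,\mathcal Hu\rangle\ge0$ and $\|(\mathcal H-\mathrm i\lambda)u\|\ge\gamma\|u\|$ for all $u$ and all real $\lambda$, then $\|e^{-t\mathcal H}\|\le e^{\pi/2-\gamma t}$ for $t\ge0$. Assume $L\ge N^{5\epsilon}$. We verify the hypotheses for

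$$\mathcal H=(1-P-\mathrm i\theta g)|_J,\qquad \gamma=N^{2\epsilon}/n,\qquad \theta=N^{2\epsilon}/F_-(L).$$

The first is clear. Suppose the second fails, so that $v=(\mathcal H-\mathrm i\lambda)u$ has $\|v\|<\gamma\|u\|$. The real part of $\langle u,v\rangle$ gives $\mathcal E(u)\le\gamma\|u\|^2$. Its imaginary part and (9) give $|\lambda|\lesssim\gamma+\theta/\sqrt L$. Summing over blocks,

$$\sum_I\big[\mathcal E_I(u)/\gamma+\|v\|_I^2/\gamma^2\big]\le3\sum_I\|u\|_I^2 .$$

So the same inequality holds on some single block $I$ with $\|u\|_I>0$. Normalize $\|u\|_I^2=|I|$. By (4), $V_I(u)^2\lesssim\gamma n_0=N^{-\epsilon}$. After multiplication by a constant phase, $|u-1|\lesssim N^{-\epsilon/2}$ on $I$.

Pair $v$ with the function $\phi$ that (P4) provides on $I$. Since $\sum\phi_i=0$,

$$\mathrm i\theta\langle\phi,g\rangle=\langle\phi,(1-P)u\rangle-\langle\phi,v\rangle-\mathrm i\theta\langle\phi,g(u-1)\rangle-\mathrm i\lambda\langle\phi,u-1\rangle .$$

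The first term on the right is at most $\sqrt{\mathcal E(\phi)\mathcal E_I(u)}$ in modulus. The second is $O(\gamma L)$. The last two are controlled by (6) and the bound on $\lambda$. Hence

$$\theta\sqrt L\lesssim\sqrt{\gamma L^{1-\kappa}}+\gamma L+N^{-\epsilon/2}\theta\sqrt L .$$

But $\gamma L^{1+\kappa}\le1$, so $\gamma L\le\sqrt{\gamma L^{1-\kappa}}=N^{-\epsilon}\theta\sqrt L$. This is a contradiction for large $N$.

Put $n_1=nN^{-\epsilon}$. Wei's theorem now gives, uniformly in $j$,

$$\big|\mathbb E_j[e^{\mathrm i\theta Z(n_1)};\zeta>n_1]\big|\le\sqrt{|J|}\,e^{\pi/2-N^\epsilon}\to0 .$$

For real $x$, let $\Pi$ be the probability that $\zeta>n_1$ and $|Z(n_1)-x|\le1/\theta$. Multiplying the expectation by $e^{-\mathrm i\theta x}$ and taking real parts gives $\Pi\cos1-(1-\Pi)\le o(1)$. Thus $\Pi\le2/3$, uniformly in $j$ and $x$.

Sample $Z$ up to time $n/2$ along one residue class modulo $n_1$, and form its successive differences of order $m+1$. Each is the latest increment plus a quantity determined by the past. By the Markov property, the probability that $\zeta>n/2$ and all of them have modulus at most $1/\theta$ is at most $(2/3)^{cN^\epsilon}$.

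These differences annihilate polynomials of degree $m$, and $1/\theta\ge N^{\epsilon/2}\sqrt n$ dominates the error in (7). So w.o.p. each of the $n_1$ residue classes contains a time at which the detrended profile exceeds $c/\theta$ in modulus. This gives $F_W\ge cN^{-\epsilon/2}/\theta$, as claimed.

For the ISI series we may instead condition on everything except $\eta$. The increments of the profile over $n_1$ strides are then independent Gaussians of variance $A^2n_1$, and the same argument applies. Together with the trivial upper bound, it shows that w.o.p. *every* window satisfies

$$cN^{-\epsilon}F_-(1)\le F_W\lesssim F_+(1).\tag{10}$$

This completes (8) for $L<N^{5\epsilon}$. The upper bound in (10) also holds for the magnitudes.

**Step (iv)** counts the windows that meet traps. For $p=0$ there are no weak links, and (8) with $L=n_0^\nu$ proves the theorem. From now on let $p>0$.

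A given center is the left end of a trap with probability $\mu=O(L(L/n_0)^{2\rho})$. Since $P$ is symmetric and the gaps are stationary, the chain seen from the walker is stationary in time. So $\Pr(S_t\in B_L)\le L\mu$. The probability of entering $B_L$ at a given step equals the mean flux out of $B_L$ per center. Each trap $T$ has flux $\mathcal E(1_T)=O(L/n_0)$. Therefore

$$\Pr(W\text{ meets }B_L)\le L\mu+c'n\mu L/n_0\le N^{O(\epsilon)}w(L).\tag{11}$$

By Markov's inequality, a bound of the same form holds w.h.p. for the fraction of such windows, simultaneously for all dyadic $L$.

Next we bound the range of the walk. Let $\beta$ be a bump with $M=N^{\nu+\epsilon}$, and let $P_\beta$ be $P$ restricted to its support. Symmetry and the inequality $x^N\ge1-N(1-x)$ on $[-1,1]$ give

$$\sum_i\beta_i^2\,{\Pr}_i(\text{no exit from the support in }N\text{ steps})\ge\langle\beta,P_\beta^N\beta\rangle\ge\|\beta\|^2-N\mathcal E(\beta).$$

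The exit probability, averaged over the plateau, is thus $\tilde O(N/M^{1+\kappa})\to0$. By translation invariance,

$$\max_{t\le N}|S_t|\le3N^{\nu+\epsilon}\quad\text{w.h.p.}\tag{12}$$

If $1\le L\le L_*N^{-3\epsilon}$, the expected number of traps meeting this range is $O(N^{\nu+\epsilon}\mu)=O(N^{-2\epsilon})$. W.h.p. no window meets $B_L$ for any such dyadic $L$.

Classify the windows by the least dyadic $L\le n_0^\nu$ for which they meet $B_L$. By (8) at $L/2$, or by (10) if $L=1$, class $L$ contributes at most

$$N^{O(\epsilon)}w(L)\left[F_+(L)^q+F_-(L)^q\right]$$

to $F_q^q$. Unclassified windows have $F_W=n^HN^{O(\epsilon)}$. Each displayed term is a power of $L$, so it is largest at an end of the range $L_*N^{-3\epsilon}\le L\le n^\nu$. At $L=n^\nu$ it is at most $N^{O(\epsilon)}n^{qH}$. This proves the upper bound in (1).

The exponent of $L_*$ is below that of $n^\nu$ exactly when $s(2\rho-1)<1$, so we also obtain the upper bound on $F_q^q$ in (c). Since $w(L)F_+(L)^2$ increases with $L$, we obtain the upper bound in (a) for both series.

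Finally, take $L=n^\nu N^{-c'\epsilon}$ with $c'$ large. By (8) and (11), w.h.p. most windows have $F_W=n^HN^{O(\epsilon)}$, for both series. This completes (a) and (c), and gives the term $n^{qH}$ of the lower bound in (1).

**Step (v)** shows that traps produce enough exceptional windows. In case (b), fix $L$ with $L_*N^{5\epsilon}\le L\le n^\nu N^{-\epsilon}$, and a small constant $a$. Divide $[0,N^{\nu-4\epsilon}]$ into cells $U$ of $L/a$ links. Call a cell *good* if both of the following hold:

- One of its links $1,\dots,L$ and one of its links $2L+1,\dots,3L$ have resistance in $[an/L,\ e^{1/C}an/L]$.
- Its other resistances sum to at most $N^\epsilon L^\kappa$, which is $o(n/L)$.

The $L^2$ choices of the two links give disjoint events. By (5), a cell is therefore good with probability $\asymp w(L)$. Cells are independent, so w.h.p. the number of good cells is

$$G\asymp N^{\nu-4\epsilon}w(L)/L\ge N^\epsilon .$$

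In a good cell, let $T$ be the interval between the two links, so that $L<|T|<3L$. We need three facts about $T$, for a fixed chain.

First, the walk tends to leave $T$. For $j\in U$, the expected number of visits to $j$ in $2n$ steps, from any start, is at most

$$c'\,[(n^{-1}+1-P)^{-1}]_{jj}=c'\sup_u\frac{|u_j|^2}{\|u\|^2/n+\mathcal E(u)}=O\!\left(\frac n{|U|}+R(U)\right)=O\!\left(\frac{an}L\right).\tag{13}$$

Here we used (4), and the constants do not depend on $a$. Choose $a$ so that the expected time in $T$ during $2n$ steps is at most $n/16$.

Second, the walk can nevertheless stay. From a uniform start in $T$, Jensen's inequality for the spectral measure of $P|_T$ bounds the probability of staying for $2n$ steps below by

$$\big(1-\mathcal E(1_T)/|T|\big)^{2n}\ge\big(1-c'/(an)\big)^{2n}\ge c .$$

Third, a stay is steady. Let $\hat P$ be the walk on $T$ with outward jumps rejected, and let $\hat f$ be $f$ minus its mean on $T$. Summation by parts and (P3) give $|\langle\hat f,u\rangle|\lesssim\sqrt L\,V_T(u)$. As in (4), it follows that $\langle\hat f,(1-\hat P)^{-1}\hat f\rangle\lesssim LR(T)$. From a uniform start, the spectral theorem then bounds the mean square of a sum of $t$ successive values of $\hat f$ by

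$$\frac{2t}{|T|}\langle\hat f,(1-\hat P)^{-1}\hat f\rangle\lesssim tN^\epsilon L^\kappa .$$

So these sums have rms at most $N^\epsilon F_-(L)$ over $t\le2n$, except with probability $o(1)$. A path inside $T$ is no more likely under $P$ than under $\hat P$. Hence $T$ contains a center from which, with probability at least $c$, the true walk both stays for $2n$ steps and obeys this rms bound. *Mark* one such center in each good cell.

We now count visits to marked centers. In one excursion from 0, the walk hits $j$ with probability $1/R_{\rm eff}$, where $R_{\rm eff}$ is the effective resistance between 0 and $j$. It then makes a geometric number of visits with mean $R_{\rm eff}$. The number of visits per excursion therefore has mean 1 and variance at most $2R_{\rm eff}$. By (4) and (5), w.h.p. $R_{\rm eff}\le N^{1-\nu-3\epsilon}$ for all marked $j$.

Take $K=N^{1-\nu-2\epsilon}$ excursions. Their expected time in the range (12) is $O(N^{1-\epsilon})$, so w.h.p. they end before time $N/2$. By Chebyshev's inequality, a marked center receives fewer than $K/2$ visits with probability $O(N^{-\epsilon})$. So w.h.p. the marked centers receive at least $GK/4$ visits in total.

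Start a *trial* of $2n$ steps at the first visit to a marked center. When it ends, start another at the next such visit, and so on. By (13) and the strong Markov property, w.o.p. a trial visits each marked center $\tilde O(n/L)$ times. W.o.p. it visits at most $\ell$ distinct marked centers, because each new one holds the walk in its cell for the rest of the trial with probability at least $c$. The number of trials begun before time $N/2$ is therefore

$$\gtrsim GKL/n\asymp N^{-6\epsilon}\,w(L)\,N/n.\tag{14}$$

This diverges, since $w(L)\ge N^{10\epsilon}w(L_*)\ge N^{10\epsilon}L_*N^{-\nu}$ and $n/L_*\le(nN^\nu)^{1/(1+2\rho)}\le N^{1-\nu}$.

Each trial contains a complete window. Given the past, each of the following events has probability at least $c$, so w.h.p. each occurs in a fixed fraction of the trials counted by (14).

- *A steady stay*, as in the third fact. Detrending removes $\bar y$ and the mean of $f$ on $T$, and the noise contributes $\tilde O(\sqrt n)$. Hence $F_W\lesssim N^\epsilon F_-(L)$.
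- *An escape.* The walk spends the first half of the window in $T$, and at most $n/8$ steps of the third quarter in $T$. The probability bound follows from the second fact, the first fact and Markov's inequality.

It remains to show that an escape makes $F_W$ large. Let $\|\cdot\|_W$ denote rms distance from polynomials of degree $m$. Let $\Lambda_j(t)$ be the time spent at $j$ during the first $t$ steps of the window, and put $\Lambda_T=\sum_{j\in T}\Lambda_j$.

In an escape, $t-\Lambda_T(t)$ vanishes on the first half of the window and is at least $n/8$ on the last quarter. A polynomial of degree $m$ is bounded on the whole window by a constant times its rms on the first half. Hence $\|\Lambda_T\|_W\ge cn$.

The set of all windows with an escape from some good cell depends only on the gaps and the path, which are independent of $f$ and $\eta$. Condition on the gaps and the path. Since the covariance operator of $f$ is bounded below,

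$$\mathbb EF_W^2\ge c\sum_{j\in T}\|\Lambda_j\|_W^2\ge c\,\|\Lambda_T\|_W^2/|T|\ge c\,n^2/L .$$

Moreover, $Q=F_W^2$ is a nonnegative quadratic form in centered Gaussian variables, so

$$\Pr(Q\le x\,\mathbb EQ)\le e\,\mathbb Ee^{-Q/(x\mathbb EQ)}\le e\,(1+2/x)^{-1/2}.$$

Take $x=N^{-\epsilon}$. By Markov's inequality, w.h.p. at least half of the escape windows have $F_W\ge N^{-\epsilon}F_+(L)$.

Thus windows of each exceptional kind make up a fraction at least $N^{-O(\epsilon)}w(L)$. Taking $L=L_*N^{5\epsilon}$ and letting $\epsilon\to0$ gives the $F_+$ term of (1) for $q>0$ and the $F_-$ term for $q<0$. In each case the remaining term is at most $n^{qH}$. The counting statement in (b) follows by applying this step at $LN^{-c'\epsilon}$, and (8) and (11) at $LN^{c'\epsilon}$. ∎

In summary, on a chain with vacancies the hopping range sets (i) the correlation exponent, (ii) the volatility exponent and (iii) the full multifractal spectrum, all in closed form. The exponents fall and the spectrum narrows as the range grows, and the largest scales become monofractal beyond $\rho=1$. On a regular chain, any dependence of these quantities on $C$ is a finite-size effect.

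These results are asymptotic and concern detrended fluctuations, whereas the spectra in [3] were estimated with wavelets. We have not fitted the model to data. The fall of $H$ from 1 to 3/4 is close to the fall from about 1.0 to about 0.7 reported for short windows in [3]. The adult volatility exponent measured there, about 0.55, is below $H$, so on either chain it could arise only before the asymptotic regime.

---

[1] P. Ch. Ivanov *et al.*, Phys. Rev. E **79**, 041920 (2009).

[2] J. M. Hausdorff *et al.*, J. Appl. Physiol. **78**, 349 (1995); **86**, 1040 (1999).

[3] Y. Ashkenazy, J. M. Hausdorff, P. Ch. Ivanov, A. L. Goldberger and H. E. Stanley, arXiv:cond-mat/0103119; see also Physica A **316**, 662 (2002).

[4] B. J. West and N. Scafetta, Phys. Rev. E **67**, 051917 (2003); D. Delignières and K. Torre, J. Appl. Physiol. **106**, 1272 (2009).

[5] C. Fu, Y. Suzuki, P. Morasso and T. Nomura, arXiv:1810.00610; P. Terrier, arXiv:2604.24365.

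[6] H. Kesten and F. Spitzer, Z. Wahrsch. Verw. Gebiete **50**, 5 (1979); G. Matheron and G. de Marsily, Water Resour. Res. **16**, 901 (1980).

[7] S. Alexander, J. Bernasconi, W. R. Schneider and R. Orbach, Rev. Mod. Phys. **53**, 175 (1981); K. Kawazu and H. Kesten, J. Stat. Phys. **37**, 561 (1984).

[8] P. Caputo and A. Faggionato, arXiv:math/0701253; D. A. Croydon, R. Fukushima and S. Junk, arXiv:2010.01779.

[9] B. Franke and T. Saigo, Bernoulli **16**, 825 (2010); arXiv:1102.5241.

[10] M. Bernard, arXiv:2609.34468, Chap. 2.

[11] J. W. Kantelhardt *et al.*, Physica A **316**, 87 (2002).

[12] B. A. Rogozin, Theory Probab. Appl. **6**, 94 (1961).

[13] D. Wei, arXiv:1811.11904, Theorem 1.3.
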